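\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}

\newcommand{\zD}{\mathring{D}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mc}{m_{\mathrm c}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title{A short proof of the mass formula for thin Maskit gluings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chru\'sciel, Delay and Wutte on the
limiting mass of three-dimensional asymptotically locally hyperbolic manifolds
with toroidal infinity, joined at infinity by a shrinking neck. The argument
uses no symmetry, allows any number of necks, and gives convergence uniformly
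in the parameters of the necks. We recover from it their manifolds with
constant scalar curvature, negative mass, and conformal infinity of any genus
greater than one.
\end{abstract}

\tableofcontents

\section{Introduction}

In~\cite{CDW} Chru\'sciel, Delay and Wutte constructed three-dimensional
asymptotically locally hyperbolic (ALH) manifolds with constant scalar
curvature, higher-genus conformal infinity and negative mass. They used the
localised version~\cite{Exotic} of the ``Maskit gluings''
of~\cite{MazzeoPacard,ILS}: two metrics with toroidal infinity are made exactly
hyperbolic in half-balls of radius $\epsilon$, and are then joined by a neck
inside these half-balls. Their main theorem~\cite[Theorem~5.1]{CDW} states that
\emph{as the half-balls and the neck shrink, the mass tends to the sum of the
original mass integrals, weighted by the function $\psi$ for which
$\psi^{-2}h_0$ is the complete hyperbolic metric on the punctured torus}. Here
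$h_0$ is the flat metric at infinity. The purpose of this note is to give a
simpler proof of that theorem.

The proof in~\cite{CDW} bounds the hyperbolic metric of the glued boundary from
above by a barrier, and from below by an area estimate and Harnack's
inequality. A classification of isolated singularities then leaves two possible
behaviours of a limit at the puncture. The contribution of the gluing region to
the mass is estimated for both, and the limit is finally identified through
Deligne--Mumford compactness. The extension by Chru\'sciel and
Delay~\cite{CDNegative} to non-symmetric gluings and to other topologies
follows the same scheme. None of these steps will be needed here.

The gluing is described in Section~\ref{sGluing}. In Section~\ref{sMass} we
show that the weighted mass integral is a bounded functional of the weight in
the Sobolev space $W^{2,1}$, and that this functional converges in norm as
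$\epsilon\to0$. This separates the two parameters, and leaves a question about
surfaces only: do the weights converge in $W^{2,1}$?

That question is answered in Section~\ref{sLimit}. The main observation is that
\emph{the cusp metric is itself a lower barrier for the hyperbolic metric of
the glued boundary}. No boundary estimate for the unknown metric is required,
because the gluing identifies each boundary point of the comparison domain with
an interior point. It follows that every limit metric is complete, and is
therefore the cusp metric. Koebe's theorem turns the same bound into an
integrable majorant for the derivatives of the weights, and dominated
convergence ends the proof. In~\cite{CDW} the neck is taken sufficiently thin
for each given $\epsilon$; here any neck radius $\delta\le\epsilon/4$ will do.

Several of the ingredients are borrowed. The formula of Lemma~\ref{LAdd}, and
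the way in which negative mass follows from the theorem, are those
of~\cite{CDW}. The use of the Bianchi identity in Lemma~\ref{LCont} goes back
to Herzlich~\cite{Herzlich}; it is combined with the identity~\eqref{Hess}
in~\cite{CDW}, on a small region near the gluing annulus. Gicquaud and
Sakovich~\cite{GicquaudSakovich} have treated the mass aspect of weakly regular
metrics as a functional on test functions. Maximising the quotient of two
conformal metrics is the method of Ahlfors~\cite{Ahlfors}, and it is classical
to estimate derivatives of a hyperbolic metric using univalent functions
(compare~\cite{Osgood}). Finally, the convergence of hyperbolic metrics to a
cusp metric when a neck is pinched is well known, with much finer expansions
in~\cite{Wolpert,ObitsuWolpert}, but we do not use these results. Besides the
construction of~\cite{Exotic}, which defines the metrics under study, we rely
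on uniformisation, on Koebe's growth theorem, and on the existence of geodesic
defining functions.

\section{Boundary-gluing of toroidal ends}
\label{sGluing}

It saves indices to view the manifolds to be glued as the components of a
single one. So let $(M,g)$ be a three-dimensional Riemannian manifold with
constant scalar curvature, possibly disconnected, and possibly with a compact
boundary at finite distance. We assume that $M$ is the union of a compact set
and of $(0,x_0]\times T$, where $T$ is a finite disjoint union of tori with a
flat metric $h_0$. With $x=1/r$ the background metric is
\[
  b=\frac{dr^2}{r^2}+r^2h_0=\frac{dx^2+h_0}{x^2}\,.
\]
We write $\zD$ for the connection of $b$ and $\partial$ for that of $h_0$. A
metric $\gamma$ will be said to be \emph{of order $s$} if on $(0,x_0]\times T$
\begin{equation}\label{order}
  C^{-1}b\le\gamma\le Cb\,,\qquad
  |\gamma-b|_b+|\zD\gamma|_b+|\zD^2\gamma|_b\le Cx^s\,.
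\end{equation}
As in~\cite{CDW}, the metric $g$ is assumed to be of order $\sigma>5/2$, so
that its scalar curvature is $-6$. (Using the connection of $g$ to measure the
decay of $g-b$, as done there, is equivalent for small $x$.)

Let $P\subset T$ be a finite set which meets every component of $T$ and is
divided into pairs $\{p,p'\}$. The rescaling
$(x,h_0)\mapsto(\lambda x,\lambda^2h_0)$ preserves $b$. We can thus assume that
$x_0=1$, and that the discs of radius $2$ around the points of $P$ are embedded
and disjoint. On the disc around $p$ we use a complex coordinate $z$, centred
at $p$, with $h_0=|dz|^2$; the coordinate around $p'$ is called $z'$. We set
\[
  \rho=\min\{1,\operatorname{dist}_{h_0}(\cdot,P)\}\,,\qquad
  \mcU_\epsilon=\{x^2+\rho^2<\epsilon^2\}\,.
\]

The first step is the ``exotic gluing'' of Chru\'sciel and
Delay~\cite[Theorems~1.1, 3.3 and~3.7]{Exotic}. Fix $s$ with
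$3/2<s<\min\{2,\sigma-1\}$. For all small $\epsilon$ one obtains a $C^3$ metric
$g_\epsilon$ on $M$ such that
\begin{itemize}
\item[(G1)] $g_\epsilon$ has scalar curvature $-6$, equals $b$ on
  $\mcU_\epsilon$, and equals $g$ outside $\mcU_{2\epsilon}$;
\item[(G2)] $g_\epsilon$ is of order $s$, with a constant in~\eqref{order}
  independent of $\epsilon$.
\end{itemize}
The uniformity in (G2) holds because $g_\epsilon$ is a cut-off interpolation
between $b$ and $g$, plus a correction which is $O(\epsilon^{\sigma-s}x^s)$
together with two derivatives; compare~\cite[Remark~3.1]{HPET}. This is also
the starting point of~\cite{CDW}. The existence theorem of~\cite{Exotic} is
stated for metrics which decay with six derivatives, as the examples below do.
Our arguments apply to any family $g_\epsilon$ satisfying (G1) and~(G2).

In the second step we choose
\[
  0<\delta\le\epsilon/4
\]
and remove $\mcU_\delta$ from $M$. For each pair $\{p,p'\}$ we identify the two
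resulting hemispheres using \emph{any} isometry $\Lambda$ of hyperbolic space
which takes the outside of the first to the inside of the second. Let $\bar M$
be the manifold so obtained. The metric $g_\epsilon$ descends to a metric
$\bar g$ on $\bar M$, and $b$ descends to a hyperbolic metric near infinity,
still called $b$. Since $\Lambda$ is a M\"obius transformation of the closed
half-space, $b$ has a smooth conformal completion. Its boundary at infinity,
$\Sigma$, is the surface $\{\rho\ge\delta\}\subset T$ with the boundary circles
identified in pairs.

After replacing $z'$ by its conjugate if necessary, $\Lambda$ acts on $\{x=0\}$
as a fractional linear map $z\mapsto z'$. This map exchanges the two sides of
the circle of radius $\delta$, so its pole $c_p$ and its value $c_{p'}$ at
$z=\infty$ lie inside that circle. The identification therefore reads
\begin{equation}\label{plumb}
  (z-c_p)(z'-c_{p'})=t_p\,,\qquad |c_p|,|c_{p'}|<\delta\,,\qquad
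  0<|t_p|<4\delta^2\,,
\end{equation}
where $t_p=t_{p'}$, and the last bound is seen by taking $|z|=|z'|=\delta$.

Each component of $\Sigma$ has negative Euler characteristic, so the conformal
class of $\Sigma$ contains a unique metric $h_{-1}$ of Gauss curvature $-1$. We
define $\psi_\delta>0$ by
\[
  h_{-1}=\psi_\delta^{-2}h_0\qquad\text{on }\{\rho\ge\delta\}\,.
\]
This function depends on $\delta$ and on the isometries $\Lambda$, but not on
$\epsilon$. Constants denoted by $C$ or $C_k$ depend on none of these.

\section{The mass of the glued manifold}
\label{sMass}

\subsection{Definitions}

For a metric $\gamma$ of scalar curvature $-6$ we denote by $D$ its connection
and by $S=\Ric(\gamma)+2\gamma$ its trace-free Ricci tensor. On a surface near
infinity, $dA$ is the induced measure and $\nu$ is the unit normal pointing
towards infinity.

The mass of $\bar g$ is computed in coordinates in which $\bar g$ approaches
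\[
  \bar b=\frac{d\bar r^2}{\bar r^2-1}+\bar r^2h_{-1}
\]
to an order greater than $3/2$. In the normalisation of~\cite{CDW} it is given
by (see~\cite{ChHerzlich,Herzlich})
\begin{equation}\label{mass}
  \bar m=-\lim_{R\to\infty}\int_{\{\bar r=R\}}S(D\bar V,\nu)\,dA\,,\qquad
  \bar V=\sqrt{\bar r^2-1}\,.
\end{equation}
For a metric $\gamma$ on the original manifold $M$ and a function $f$ on $T$ we
define the \emph{weighted mass}
\begin{equation}\label{wmass}
  m(\gamma,f)=\lim_{x\to0}\Phi_\gamma(x,f)\,,\qquad
  \Phi_\gamma(x,f)=-\int_{\{x\}\times T}S\big(D(f/x),\nu\big)\,dA\,.
\end{equation}
It is linear in $f$, and $m(g,1)$ is the sum of the masses of the ends of $M$.

\subsection{Continuity of the weighted mass}

Let $[f]=|f|+|\partial f|+|\partial^2f|$, and let
$\|f\|=\int_T[f]\,d\mu_{h_0}$ be the norm of $W^{2,1}(T)$.

\begin{Lemma}\label{LCont}
For every $f\in W^{2,1}(T)$ the limits $m(g,f)$ and $m(g_\epsilon,f)$ exist,
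and
\[
  |m(g,f)|\le C\|f\|\,,\qquad
  |m(g_\epsilon,f)-m(g,f)|\le C\epsilon^{2s-3}\|f\|\,.
\]
\end{Lemma}

\begin{proof}
Let $\gamma$ be $g$ or $g_\epsilon$, let $f$ be smooth, and set $V=f/x$. With
$A,B$ denoting flat coordinates on $T$, the components of $\zD^2V$ are
$\zD_x\zD_xV=f/x^3$, $\zD_x\zD_AV=0$ and
$\zD_A\zD_BV=f\delta_{AB}/x^3+\partial_A\partial_Bf/x$. In other words,
\begin{equation}\label{Hess}
  \zD^2V=Vb+x^{-1}\partial^2f\,.
\end{equation}
The last term has $b$-norm $x|\partial^2f|\le x^{s-1}[f]$. By~\eqref{order} the
tensors $\gamma-b$, $D-\zD$ and $S$ have norm at most $Cx^s$, while
$|V|+|dV|_b\le Cx^{-1}[f]$. Hence $|D^2V-V\gamma|\le Cx^{s-1}[f]$. Now $S$ is
trace-free, and it is divergence-free by the contracted Bianchi identity, so
that
\begin{equation}\label{div}
  \big|\operatorname{div}\big(S(DV,\cdot)\big)\big|
  =\big|\langle S,D^2V-V\gamma\rangle\big|\le Cx^{2s-1}[f]\,.
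\end{equation}
Since $d\mu_\gamma\le Cx^{-3}dx\,d\mu_{h_0}$ and $2s-3>0$, the divergence
theorem on $[x',x]\times T$ gives
\[
  |\Phi_\gamma(x',f)-\Phi_\gamma(x,f)|\le Cx^{2s-3}\|f\|\,,\qquad
  0<x'<x\le1\,.
\]
For fixed $x$ and $x'$ both sides are continuous on $W^{2,1}(T)$, so by density
the inequality holds for all $f$ in this space. Thus $m(\gamma,f)$ exists and
differs from $\Phi_\gamma(x,f)$ by at most $Cx^{2s-3}\|f\|$. The first estimate
of the lemma follows by taking $x=1$. For the second take $x=2\epsilon$, where
$\Phi_{g_\epsilon}=\Phi_g$ by~(G1).
\end{proof}

\subsection{Changing the metric at infinity}

Next comes the weighted addition formula of~\cite[Section~4.4]{CDW}, which we
prove in the form needed here.

\begin{Lemma}\label{LAdd}
The mass of $\bar g$ is well defined, and $\bar m=m(g_\epsilon,f)$ for every
$f\in C^\infty(T)$ which equals $\psi_\delta$ on $\{\rho\ge3\delta\}$.
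\end{Lemma}

\begin{proof}
All the gluing parameters are fixed in this proof. The metric $b$ is hyperbolic
near infinity of $\bar M$, with a smooth conformal completion. Hence
(\cite[Lemma~5.2]{GrahamLee}, \cite[Lemma~2.1]{Graham}) there is a smooth
defining function $\bar x$ of $\Sigma$ such that, in a collar of $\Sigma$,
\[
  b=\bar x^{-2}\big(d\bar x^2+h(\bar x)\big)\,,\qquad h(0)=h_{-1}\,,
\]
where $h(\bar x)$ is a smooth family of metrics on $\Sigma$. On
$M\setminus\mcU_\delta$ write $\bar x=xe^w$, so that $e^{-w}=\psi_\delta$ at
$x=0$. The equation $|d\log\bar x|_b^2=1$ becomes
\[
  2\partial_xw=-x\big((\partial_xw)^2+|\partial w|^2\big)\,,
\]
and so $\partial_xw=0$ at $x=0$. This has two consequences.

First, $\Sigma$ is totally geodesic for $\bar x^2b=e^{2w}(dx^2+h_0)$, that is,
$h(\bar x)=h_{-1}+O(\bar x^2)$. Setting $\bar r=1/\bar x+\bar x/4$ we have
$\bar b=\bar x^{-2}\big(d\bar x^2+(1+\bar x^2/4)^2h_{-1}\big)$. The tensor
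$b-\bar b$ is thus smooth up to $\Sigma$, so its $\bar b$-norm and those of its
covariant derivatives are $O(\bar x^2)$. It follows that $\bar g$ approaches
$\bar b$ to order $s$, and these coordinates can be used in~\eqref{mass}.

Second, $e^{-w}=\psi_\delta+O(x^2)$, so that for $\rho\ge3\delta$
\[
  \bar V=\frac1{\bar x}-\frac{\bar x}4=\frac fx+xv\,,
\]
with $v$ smooth up to $x=0$. The remaining points with $x<\delta$ lie in
$\mcU_\epsilon$, where $S=0$. We have $|S|=O(x^s)$ and $|d(xv)|_b=O(x)$, and the
surface $\{\bar x=\eta\}$ has area $O(\eta^{-2})$. Replacing $\bar V$ by $f/x$
therefore changes the integral in~\eqref{mass} over this surface by
$O(\eta^{s-1})$.

Finally, choose $c$ so that $x<c\bar x$ near infinity, and apply the divergence
theorem to $S(D(f/x),\cdot)$ between $\{\bar x=\eta\}$ and $\{x=c\eta\}$ in
$M\setminus\mcU_\delta$. The hemispheres contribute nothing, as $S=0$ on
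$\mcU_\epsilon$. By~\eqref{div} we obtain
\[
  -\int_{\{\bar x=\eta\}}S(D\bar V,\nu)\,dA
  =\Phi_{g_\epsilon}(c\eta,f)+O(\eta^{s-1})+O(\eta^{2s-3})\,,
\]
and it remains to let $\eta\to0$.
\end{proof}

\section{Thin necks and negative mass}
\label{sLimit}

By uniformisation, $T\setminus P$ carries exactly one complete metric of Gauss
curvature $-1$ conformal to $h_0$. We write it as
\[
  e^{\omega}h_0=\psi^{-2}h_0\,.
\]
It has a cusp at each point of $P$: in a suitable holomorphic coordinate $q$
centred there it equals $|dq|^2/(|q|\log|q|)^2$ (cf.,
e.g.,~\cite[Section~2]{ObitsuWolpert}). Hence
\begin{equation}\label{cusp}
  C^{-1}\rho\log(2/\rho)\le\psi\le C\rho\log(2/\rho)
  \qquad\text{on }T\setminus P\,.
\end{equation}
Note that $\psi/x=e^{-\omega/2}r$ is unchanged by the rescaling made in
Section~\ref{sGluing}.

The result to be proved is the following.

\begin{Theorem}\label{TMain}
Let $(M,g)$ have constant scalar curvature, toroidal infinity and order
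$\sigma>5/2$, and let $(\bar M,\bar g)$ be obtained from it as in
Section~\ref{sGluing}. As $\epsilon\to0$, the mass of $\bar g$ converges to the
finite number
\begin{equation}\label{limit}
  m(g,\psi)=-\lim_{r\to\infty}\int_{\{r\}\times T}
  D^j(e^{-\omega/2}r)\Big(R^k{}_j-\frac R3\delta^k_j\Big)\,\nu_k\,dA\,,
\end{equation}
where $R_{kj}$ is the Ricci tensor of $g$. The convergence is uniform in
$\delta\in(0,\epsilon/4]$ and in the choice of the isometries $\Lambda$.
\end{Theorem}

Theorem~5.1 of~\cite{CDW} is the case where $M=M_1\sqcup M_2$, the surface $T$
consists of two copies of a flat torus with one point of $P$ on each, and
$\delta=1/i\le\epsilon/8$. Before giving the proof we derive the existence
results of~\cite{CDW}.

\begin{Corollary}\label{CNeg}
For every $N\ge1$ there are conformally compactifiable three-dimensional ALH
manifolds of scalar curvature $-6$ and negative mass whose conformal infinity
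is connected and has genus $N+1$. One can arrange that there is no boundary at
finite distance, or that this boundary is a single minimal torus.
\end{Corollary}

\begin{proof}[Proof of Corollary~\ref{CNeg}]
For $\mc>0$ let $u=r^2-2\mc/r$, with $r\ge r_0=(2\mc)^{1/3}$. The
Horowitz--Myers metric~\cite{HorowitzMyers} and the toroidal Birmingham--Kottler
metric are
\[
  g_{\rm HM}=\frac{dr^2}u+u\,d\theta^2+r^2d\varphi^2\,,\qquad
  g_{\rm BK}=\frac{dr^2}u+r^2(d\theta^2+d\varphi^2)\,,
\]
with $\theta$ and $\varphi$ periodic. Both have scalar curvature $-6$ and are
of order $3$, with any number of derivatives. When $\theta$ has period
$4\pi/(3r_0)$ the first is a smooth complete metric on an open solid torus. The
second has, for any periods, a totally geodesic boundary at $r=r_0$. In both
cases $S$ is diagonal, with $S(\nu,\nu)$ equal to
\[
  2-\frac{u''}2-\frac{u'}{2r}=\frac{\mc}{r^3}
  \qquad\text{and}\qquad
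  2-\frac{u'}r=-\frac{2\mc}{r^3}
\]
respectively. Thus
\[
  m(g_{\rm HM},f)=-\mc\int f\,d\mu_{h_0}\,,\qquad
  m(g_{\rm BK},f)=2\mc\int f\,d\mu_{h_0}\,.
\]

Let $M_1$ be a Horowitz--Myers manifold with parameter $\mc$. Let $M_2$ be
either a copy of $M_1$, or a Birmingham--Kottler manifold with the same flat
torus at infinity and with parameter $\mc'\in(0,\mc/2)$. Choose $N$ points on
the first torus, pair them with their copies on the second, and let each
$\Lambda$ be the reflection in the hemisphere. Then $\Sigma$ is the double of a
torus with $N$ holes, which has genus $N+1$. The function $\psi$ is the same on
both tori, so the limit~\eqref{limit} equals
\[
  -2\mc\int_{\mathbb T^2}\psi\,d\mu_{h_0}
  \qquad\text{or}\qquad
  (2\mc'-\mc)\int_{\mathbb T^2}\psi\,d\mu_{h_0}\,.
\]
Both numbers are negative, and hence so is $\bar m$ for small $\epsilon$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{TMain}.}
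We start by comparing $\psi_\delta$ with $\psi$. The curvature condition means
that both functions solve
\begin{equation}\label{Liouville}
  \Delta_{h_0}\log f=-f^{-2}\,.
\end{equation}
The neck~\eqref{plumb} is centred at $c_p$, so we first move the cusps there.
Fix a smooth function $0\le\chi\le1$ which equals $1$ on $[0,3/2]$ and vanishes
near $2$. Let $\tau:T\to T$ be the map $z\mapsto z-\chi(|z|)c_p$ on the disc of
radius $2$ around each $p\in P$, and the identity elsewhere. For small $\delta$
this is a diffeomorphism, $O(\delta)$-close to the identity in $C^2$. The
function $\tilde\psi=\psi\circ\tau$ solves~\eqref{Liouville} exactly on the
discs $\{|z|\le3/2\}$, away from the points $c_p$. Outside these discs it is
bounded away from zero and is $O(\delta)$-close to $\psi$ in $C^2$. Hence,
uniformly,
\begin{equation}\label{Liouville2}
  \Delta_{h_0}\log\tilde\psi=-\big(1+O(\delta)\big)\tilde\psi^{-2}\,.
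\end{equation}
(For the reflections used in Corollary~\ref{CNeg} all the $c_p$ vanish. Then
$\tau$ is the identity, there is no error term, and the next lemma reads
$\psi_\delta\le\psi$.)

\begin{Lemma}\label{LComp}
For small $\delta$ we have $\psi_\delta\le(1+C\delta)\,\tilde\psi$ on
$\{\rho\ge\delta\}$.
\end{Lemma}

\begin{proof}
Let $K$ be the compact surface obtained by removing the discs
$\{|z-c_p|<|t_p|\}$ from $T$. By~\eqref{plumb} the closure of such a disc
corresponds to $\{|z'-c_{p'}|\ge1\}\subset\{|z'|>\delta\}$, so it lies in
$\{|z|<\delta\}$. A point $z\in K$ with $|z|\le\delta$ corresponds to a point
with $|z'|\ge\delta$ and $|z'-c_{p'}|\le1$, that is, to a point of $\Sigma$ on
the other side of the neck. Pulling back $h_{-1}$ thus extends $\psi_\delta$ to
a smooth positive solution of~\eqref{Liouville} on all of $K$, with
\[
  \psi_\delta(z)=|dz/dz'|\,\psi_\delta(z')\qquad\text{for }|z|\le\delta\,.
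\]

Let $z\in\partial K$. Then $|z-c_p|=|t_p|$ and $|z'-c_{p'}|=1$, so that
$z'\in K$ and $\psi_\delta(z)=|t_p|\,\psi_\delta(z')$. On the other hand,
\eqref{cusp} gives $\tilde\psi(z')\le C$ and, since $|t_p|<4\delta^2$,
\[
  \tilde\psi(z)\ge C^{-1}|t_p|\log(2/|t_p|)>|t_p|\,\tilde\psi(z')
\]
for small $\delta$. So $\psi_\delta/\tilde\psi$ is smaller at $z$ than at $z'$.
Its maximum over $K$ is therefore attained at an interior point, where
\[
  0\ge\Delta_{h_0}\log(\psi_\delta/\tilde\psi)
  =-\psi_\delta^{-2}+\big(1+O(\delta)\big)\tilde\psi^{-2}
\]
by~\eqref{Liouville} and~\eqref{Liouville2}. Hence the maximum is at most
$1+C\delta$.
\end{proof}

The derivatives of $\psi_\delta$ are controlled by $\psi_\delta$ itself:

\begin{Lemma}\label{LKoebe}
On $\{\rho\ge2\delta\}$ we have $\psi_\delta\ge\rho/4$, and
$|\partial^k\psi_\delta|\le C_k\,\rho^{-k}\psi_\delta$ for every $k\ge1$.
\end{Lemma}

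\begin{proof}
Let $\rho(y)\ge2\delta$, set $a=\rho(y)/2$, and let $\mathbb D$ be the open
unit disc. Flat tori are homogeneous, so by our choice of scale the map
$\zeta\mapsto y+a\zeta$ is injective on $\mathbb D$. Its image lies in
$\{\rho>\delta\}\subset\Sigma$. Lifting it to the Poincar\'e disc, which covers
the relevant component of $(\Sigma,h_{-1})$, we obtain an injective conformal
map $F:\mathbb D\to\mathbb D$. After composing with an isometry, $F$ is
holomorphic and $F(0)=0$. Then
\[
  \psi_\delta(y+a\zeta)=a\,\frac{1-|F(\zeta)|^2}{2|F'(\zeta)|}\,.
\]
The Taylor coefficients of $F$ have modulus at most $1$ by Cauchy's estimates.
In particular $\psi_\delta(y)\ge a/2$, which is the first claim. Next,
$G=F/F'(0)$ is injective with $G(0)=0$ and $G'(0)=1$. For such maps Koebe's
growth theorem~\cite[Theorem~2.6]{Duren} states that
$|G(\zeta)|\le|\zeta|/(1-|\zeta|)^2$, so each Taylor coefficient of $G$ has a
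universal bound. The derivatives at $\zeta=0$ of
\[
  \frac{\psi_\delta(y+a\zeta)}{\psi_\delta(y)}
  =\frac{1-|F(\zeta)|^2}{|G'(\zeta)|}
\]
are universal polynomials in the coefficients of $F$ and $G$ and their
conjugates. They are therefore bounded, which is the second claim.
\end{proof}

We can now finish the proof of the theorem. It suffices to consider an
arbitrary sequence of gluings along which $\epsilon\to0$, and hence
$\delta\to0$. By~\eqref{cusp} we have $\psi\le C\rho^{1/2}$, and
$\rho\circ\tau\le\rho+\delta$. The last two lemmas thus give
\begin{equation}\label{bounds}
  \psi_\delta\ge\rho/4\,,\qquad
  |\partial^k\psi_\delta|\le C_k\,\rho^{1/2-k}\quad(k\ge0)
  \qquad\text{on }\{\rho\ge2\delta\}\,.
\end{equation}
By the Arzel\`a--Ascoli theorem, every subsequence of the $\psi_\delta$ has a
further subsequence which converges in $C^\infty_{\rm loc}(T\setminus P)$ to a
positive solution $\psi_*$ of~\eqref{Liouville}. Lemma~\ref{LComp} shows that
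$\psi_*\le\psi$. The metric $\psi_*^{-2}h_0\ge\psi^{-2}h_0$ is then complete
and has Gauss curvature $-1$, so $\psi_*=\psi$ by uniqueness. Hence
$\psi_\delta\to\psi$ in $C^\infty_{\rm loc}(T\setminus P)$.

Fix a smooth function $\beta$ equal to $0$ on $[0,2]$ and to $1$ on
$[3,\infty)$, and set
\[
  f_\delta=\beta(\rho/\delta)\,\psi_\delta\in C^\infty(T)\,.
\]
The $k$-th derivatives of $\beta(\rho/\delta)$ are bounded by $C_k\rho^{-k}$.
So~\eqref{bounds} yields $[f_\delta]\le C\rho^{-3/2}$, and $\rho^{-3/2}$ is
integrable on $T$. By dominated convergence,
$\partial^kf_\delta\to\partial^k\psi$ in $L^1(T)$ for $k\le2$. Since
$W^{2,1}(T)$ is complete, this means that
\[
  \psi\in W^{2,1}(T)\qquad\text{and}\qquad\|f_\delta-\psi\|\to0\,.
\]
By Lemma~\ref{LCont} the limit~\eqref{limit} exists and is finite. Finally,
$\bar m=m(g_\epsilon,f_\delta)$ by Lemma~\ref{LAdd}, and Lemma~\ref{LCont}
gives
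\begin{align*}
  |\bar m-m(g,\psi)|
  &\le|m(g_\epsilon,f_\delta)-m(g,f_\delta)|+|m(g,f_\delta-\psi)|\\
  &\le C\epsilon^{2s-3}\|f_\delta\|+C\|f_\delta-\psi\|\longrightarrow0\,.
\end{align*}
Theorem~\ref{TMain} is proved.\qed

\section{Other topologies at infinity?}

The later theorem~\cite[Theorem~2.1]{CDNegative} also allows summands whose
metric at infinity $h_\kappa$ has curvature $\kappa=\pm1$. For the background
$b=dr^2/(r^2+\kappa)+r^2h_\kappa$ the identity~\eqref{Hess} becomes
\[
  \zD^2(fr)=fr\,b
  +r\big(\operatorname{Hess}_{h_\kappa}f+\kappa fh_\kappa\big)\,,
\]
and isothermal charts can take the place of flat discs. We therefore expect the
argument to extend to that setting, but we have not written out the details.
The method does depend on the existence of the cusp metric. It says nothing
about a spherical summand with only one or two punctures, a case which is
excluded in~\cite{CDNegative} as well.

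\end{document}
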